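# Exact phase diagram and conductance exponents of graphene superlattices with long-range correlated barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-sample conductance of a graphene superlattice whose $n$ barrier heights have power spectrum $1/|q|^\beta$ and fixed relative spread $\sigma$. We prove that the averaged conductance stays positive if and only if $\beta\ge2$ and $\sigma<\sigma_c$, where $\sigma_c$ is given explicitly by the clean band structure. A typical sample has $G=n^{-\eta+o(1)}$. The exponent is $1/2$ for $\beta\le1$. If the heights avoid the Bragg resonances, it is $1-\beta/2$ for $1<\beta<2$ and zero for $2\le\beta<3$. Under an explicit condition on the parameters, we also show that it returns to $1/2$ when the resonances cannot be avoided. The proofs do not assume weak disorder.

## I. INTRODUCTION

Carriers in graphene cross any electrostatic barrier at normal incidence [1]. A disordered superlattice therefore always keeps a cone of transmitting angles, and its conductance depends on how fast this cone closes with length. Clean and randomly perturbed superlattices have been studied by transfer matrices and weak-disorder expansions [2–4].

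Cheraghchi, Irani, Fazeli and Asgari [5] introduced barrier heights with a power-law spectrum of exponent $\beta=2\alpha-1$. They fitted their numerical conductance to $n^{-\eta}$ and found that $\eta$ falls from $1/2$ to zero near a value $\alpha_{cr}$ that grows with the disorder strength.

The corresponding tight-binding chain goes back to de Moura and Lyra [6], who found extended states for $\beta>2$. Later work traced this to the normalization, which makes the localization length grow like $n^{\beta-1}$ [7,8], and to the smoothness of the potential [9]. Shima, Nomura and Nakayama [10] obtained a rectangular phase diagram bounded by $\beta=2$ and a critical width. Santos Pires et al. [8] separated the divergence of the localization length at $\beta=1$ from the onset of transmission at $\beta=2$; see also [11]. Barbosa et al. [12] observed a transition near $\beta=2$ for graphene with correlated barrier spacings. The value $\beta=2$ has thus been anticipated, on numerical and perturbative grounds. We know of no proof of it.

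In this paper we prove the phase diagram for the model of Ref. [5], including the critical line $\beta=2$, and obtain the critical disorder and the conductance exponents exactly. We adapt two existing tools: sum rules for potentials of square-summable variation [13], and the use of a unitary representation of $SL_2(\mathbb R)$ to bound random matrix products [14].

Section II defines the model. Section III states and proves the results, and Sec. IV concludes.

## II. MODEL AND TRANSFER MATRIX

Take $n$ barriers of width $D$ and heights $v_1,\dots,v_n$, separated by wells of width $L$ at zero potential. Let the Fermi energy be $E>0$ and set $\hbar v_F=1$. At transverse momentum $k=E\sin\phi$, a constant rotation of the spinor turns the Dirac equation into
$$u'=[(E-V(x))J+kZ]u,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
We write $U(x)$ for its fundamental solution. The transfer matrices of a cell and of the sample are
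$$A(k,v)=e^{L(EJ+kZ)}e^{D((E-v)J+kZ)},\qquad M=A(k,v_n)\cdots A(k,v_1).$$
The Landauer conductance is
$$g_n=G/G_0=E^{-1}\int_{-E}^{E}T(k)\,dk\le2 .$$

Matrix entries will refer to the eigenbasis of $J$. Every $B\in SL_2(\mathbb R)$ then satisfies $1\le|B_{11}|\le\|B\|\le2|B_{11}|$. We have $T=|(S_0^{-1}MS_0)_{11}|^{-2}$, where $S_0$ conjugates $EJ+kZ$ to a multiple of $J$. Hence
$$\rho^{-1}\|M\|^{-1}\le\sqrt T\le2\rho\|M\|^{-1},\qquad \rho=\sqrt{\frac{E+|k|}{E-|k|}}. \tag{1}$$
A cell has norm at most $e^{E(D+L)}$, whatever its height. Up to constants we may therefore replace $M$ by $M'=A(k,v_n)\cdots A(k,v_4)$.

The heights are generated by Fourier filtering and normalized in each sample. For odd $n$, $0\le\beta<3$ and $\bar V,\sigma>0$, put
$$X_j=c_n\sum_{1\le m<n/2}m^{-\beta/2}\Big(\zeta_m\cos\frac{2\pi mj}n+\zeta_m'\sin\frac{2\pi mj}n\Big),\qquad v_j=\bar V\Big(1+\sigma\frac{X_j}{R}\Big).$$
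The $\zeta_m,\zeta'_m$ are independent standard Gaussians, and $c_n^{-2}=\sum_{m<n/2}m^{-\beta}$. The normalization is $R^2=\langle X,X\rangle$, with $\langle f,f'\rangle=n^{-1}\sum_jf_jf'_j$.

Let $H=\max(\beta-1,0)/2$. For $\beta>1$, define
$$Y(t)=\sum_{m\ge1}m^{-\beta/2}(\zeta_m\cos2\pi mt+\zeta'_m\sin2\pi mt),\qquad \mathcal V=\bar V\Big(1+\sigma\frac{Y}{\|Y\|_2}\Big).$$
By standard estimates for Gaussian Fourier series [15], almost surely the profile $\mathcal V$ is Hölder continuous of every order below $H$, and
$$\max_j|v_j-\mathcal V(j/n)|\le n^{-H+o(1)}. \tag{2}$$

A *band at $k$* is a maximal interval of heights $v$ on which $|\operatorname{tr}A(k,v)|<2$. A height is *hyperbolic* if $|\operatorname{tr}A|>2$. We need four facts about a single cell.

**(a)** Put $q_0^2=E^2-k^2$ and $q^2=(E-v)^2-k^2$. When $q$ is real, give it the sign of $E-v$. Then
$$\tfrac12\operatorname{tr}A=\cos qD\cos q_0L-\lambda\sin qD\sin q_0L,\qquad\lambda=\sqrt{1+k^2v^2/(qq_0)^2}.$$
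Heights with $qD+q_0L\in\pi\mathbb Z$ have $\frac12|\operatorname{tr}A|=1+(\lambda-1)\sin^2q_0L$, so they lie in no band. At $k=0$ we have $A=e^{\theta J}$ with $\theta=EL+(E-v)D$. The band edges are then the *Bragg levels*, where $\theta\in\pi\mathbb Z$.

**(b)** Variation of constants gives $A^{-1}\partial_vA=-JK$ with $K=\int_0^DU^TU\,dx$. This matrix is bounded above and below, uniformly in $v$. Write $A=\frac12\operatorname{tr}A+PJ$, with $P$ symmetric and $\det P=1-\frac14(\operatorname{tr}A)^2$. Then $\partial_v\operatorname{tr}A=\operatorname{tr}PK$. It follows that a height with $|\operatorname{tr}A|=2$ and $A\ne\pm1$ is a limit of hyperbolic heights.

In a band, $P=S^2\sin\vartheta$ with $S>0$ and $\det S=1$, so that $A=Se^{\vartheta J}S^{-1}$. Both $S$ and $\vartheta$ are analytic, $S(0,v)=1$, and $\partial_v\vartheta=-\frac12\operatorname{tr}S^2K<0$.

**(c)** Suppose $k\neq0$ and $A=\pm1$. Either the well matrix is $\pm1$, or the two generators are proportional. So either $q_0L\in\pi\mathbb N$, or $v=0$ and $q_0(L+D)\in\pi\mathbb N$. Only finitely many $k$ qualify.

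**(d)** For bounded $|k|x$,
$$U=e^{\Phi J}\big(1+kZz(x)+O(k^2x^2)\big),\qquad z(x)=\int_0^xe^{2\Phi J},\quad\Phi(x)=\int_0^x(E-V).$$
We regard $z$ as a complex number and call its value over one cell $\chi(v)$. At a Bragg level, $|\chi|=|v\sin EL|/|E(E-v)|$ if $v\ne E$, and $|\chi|=D$ if $v=E$. In particular, some Bragg level always has $\chi\neq0$.

## III. RESULTS AND DISCUSSION

### A. Phase transition

For $\beta>1$, let $I_\sigma$ be the range of $\mathcal V$. Each sample has two thresholds:

- $\sigma_0$ is the supremum of those $\sigma$ for which $I_\sigma$ lies in a band at $k=0$.
- $\sigma_1\ge\sigma_0$ is the supremum of those $\sigma$ for which $I_\sigma$ lies in a band at some $|k|\le E$.

Empty suprema are zero. Part of the first theorem uses the condition
$$EL<\pi,\qquad\bar V>E+\sqrt{E^2+\pi^2/D^2}, \tag{C}$$
which the reference parameters of Ref. [5] satisfy.

**Theorem 1.** *On each event below, $-\ln g_n/\ln n\to\eta$ in probability.*

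| | Correlations | Event | $\eta$ |
|---|---|---|---|
| (i) | $0\le\beta\le1$ | all samples | $1/2$ |
| (ii) | $1<\beta<2$ | $\sigma<\sigma_0$ | $1-\beta/2$ |
| (iii) | $2\le\beta<3$ | $\sigma<\sigma_1$ | $0$ |
| (iv) | $1<\beta<2$ | $\sigma>\sigma_0$ | $1/2$, assuming (C) |
| (v) | $2\le\beta<3$ | $\sigma>\sigma_1$ | $1/2$, assuming (C) |

*In case (iii), $1/g_n$ is bounded in probability. Without (C), $g_n\to0$ in probability whenever $\beta<2$, and also in case (v).*

Let $(v_-(k),v_+(k))$ be the band containing $\bar V$, when there is one. Define
$$\sigma_c=\bar V^{-1}\sup_k\sqrt{(v_+(k)-\bar V)(\bar V-v_-(k))}. \tag{3}$$

**Theorem 2.** *If $\beta\ge2$ and $\sigma<\sigma_c$, then $\liminf\mathbb Eg_n>0$. In all other cases $\mathbb Eg_n\to0$.*

*Proof from Theorem 1.* Let $y=Y/\|Y\|_2$ have range $[-m_-,m_+]$. As in the Bhatia–Davis inequality [16],
$$0<\int_0^1(m_+-y)(y+m_-)\,dt=m_+m_--1 .$$
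Since $\sigma_1\le\sigma_c/\sqrt{m_+m_-}$, any $\sigma\ge\sigma_c$ exceeds $\sigma_1$ almost surely.

If $\sigma<\sigma_c$, some two-valued function with mean $\bar V$ and standard deviation $\sigma\bar V$ takes its values in a band. Smoothing and renormalizing gives a trigonometric polynomial with the same properties. The profile is uniformly close to it with positive probability, so $\mathbb P(\sigma<\sigma_1)>0$. Both claims now follow from Theorem 1 and $g_n\le2$. ∎

Sections III B–E prove Theorem 1. Throughout, $\epsilon>0$ is arbitrarily small, and the constants $c,C$ do not depend on $n$ or $k$. Constants that depend on the sample are made deterministic by discarding an event of arbitrarily small probability. *Negligible* means smaller than every power of $n$, uniformly in $k$.

### B. Decoupling the normalization

The factor $R$ couples all the barriers, and we first remove it. For a vector $f$ with mean $\bar f$ and Fourier coefficients $f_m,f'_m$, put
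$$|f|_*^2=c_n^{-2}\sum_m m^\beta(f_m^2+f_m'^2).$$
This is the squared length of $f-\bar f$ in the coordinates $\zeta,\zeta'$.

**Lemma 1.** *Let $f_1,f_2\neq0$ have mean zero, with $f_1=1$ and $f_2=0$ on a set $\Lambda$ of sites. Let $\mathcal E=\{R\le r_0,\ |\langle X,f_2\rangle|\ge\delta\}$. For every $F\ge0$,*
$$\mathbb E\big[F(X|_\Lambda/R);\mathcal E\big]\le\frac{|f_1|_*|f_2|_*}{\pi\delta}\int_0^{r_0}r^2dr\ \mathbb E\int_{\mathbb R}F(X|_\Lambda/r+t)\,dt .$$
*The same holds for $Y$, with $\Lambda$ an interval.*

*Proof.* Write $X=X^\perp+u_1f_1+u_2f_2$, with $(u_1,u_2)$ independent of $X^\perp$. The density of $(u_1,u_2)$ is at most $|f_1|_*|f_2|_*/2\pi$. The map $u_2\mapsto R$ is at most two-to-one, with derivative $\langle X,f_2\rangle/R$. Change variables to $r=R$ and $t=u_1/r$. On $\Lambda$, the vectors $X$ and $X^\perp$ differ by a constant, which does not affect the $t$ integral. ∎

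Suppose $\beta>1$ and $\Lambda$ is a quarter of the sample. We can then take $f_1,f_2$ smooth on the scale $n$, so that $|f_i|_*=O(1)$. The event $\mathcal E$ has probability close to one with $r_0$ and $\delta$ independent of $n$.

Next we introduce an *auxiliary model*. Cut the sites $4,\dots,n$ into blocks of length $\ell$, leaving a remainder, and take $\ell=1$ if $\beta\le1$. Fix a smooth function $h$, positive on $(0,1)$ and zero elsewhere, with maximum $h(1/2)=1$. Let $h_i$ equal $h((m-\frac12)/\ell)$ at the $m$th site of block $i$ and vanish outside that block. The auxiliary heights are
$$v'+a\sum_i\xi_ih_i,\qquad a=n^{-\epsilon}(\ell/n)^H .$$
Here $v'$ is an arbitrary deterministic background and the $\xi_i$ are independent standard Gaussians.

**Lemma 2.** *There are events $\mathcal E_n$ with $\mathbb P(\mathcal E_n)\to1$ such that every $F(v_4,\dots,v_n)\ge0$ satisfies*
$$\mathbb E[F(v);\mathcal E_n]\le n^C\sup_{v'}\mathbb E_\xi F\Big(v'+a\sum_i\xi_ih_i\Big).$$

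*Proof.* Apply Lemma 1 with $\Lambda=\{3,\dots,n\}$, $f_2=(1,-1,0,\dots,0)$, $r_0=n^{\epsilon/2}$ and $\delta=n^{-3}$. Include in $F$ the constraint $|X_3/R|\le\sqrt n$, which always holds.

Use $m^\beta\le(n/\ell)^\beta[1+(m\ell/n)^4]$, and apply Parseval's identity to $\sum b_ih_i$ and to its second difference. This gives
$$\Big|\sum b_ih_i\Big|_*^2\le C(\ln n)(n/\ell)^{2H}\sum b_i^2 .$$
For $r\le r_0$ and large $n$, the covariance of $\sigma\bar VX/r$ therefore dominates that of $a\sum\xi_i(h_i-\bar h_i)$. So $\sigma\bar VX/r$ is, in law, this noise plus an independent Gaussian vector.

Condition on that vector and absorb the constants $\bar h_i$ into $t$. Site 3 carries no noise, so the constraint confines $t$ to an interval of length $2\sqrt n$ that does not depend on $\xi$. ∎

### C. Lower bounds on the conductance

The following local sum rule is in the spirit of Ref. [13].

**Lemma 3.** *Let $B_j(t)=W_j(t)e^{\vartheta_j(t)J}$ be analytic for $|t|\le2\tau$. For real $t$, let $\vartheta_j$ be real and $W_j\in SL_2(\mathbb R)$. Suppose that $\|W_j-1\|\le\delta_j$, $\operatorname{Re}\vartheta_j'\le-c$ and $|\vartheta'_j|\le C$. If $\max\delta_j$ is small enough, then uniformly in $m$,*
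$$\int_{-\tau/2}^{\tau/2}\ln\|B_m\cdots B_1\|\,dt\le C\Big(1+\sum\delta_j^2\Big).$$

*Proof.* Put $\omega_j=(B_j)_{12}/(B_j)_{11}$, $\mu_j=(B_j)_{22}/(B_j)_{11}$ and $\omega_j^*(t)=\overline{\omega_j(\bar t)}$. Define
$$w_0=0,\qquad w_j=\mu_j\frac{w_{j-1}+\omega_j^*}{1+\omega_jw_{j-1}}. \tag{4}$$
For real $t$, $w_j$ is the ratio of the entries in the first column of $B_j\cdots B_1$. Hence
$$\ln|(B_m\cdots B_1)_{11}|=\operatorname{Re}\Psi+O\Big(\sum\delta_j^2\Big),\qquad\Psi=\sum\ln(1+\omega_jw_{j-1}). \tag{5}$$

Now let $|t|\le\tau$ and $y=\operatorname{Im}t\ge0$. We have $|\omega_j|\le C\delta_j$, and Cauchy's estimates give
$$|\omega_j^*-\overline{\omega_j}|\le C\delta_jy,\qquad|\mu_j|\le(1+C\delta_jy)e^{-2cy}.$$
The map $w\mapsto(w+\bar\omega)/(1+\omega w)$ preserves the unit disc, so induction gives $|w_j|\le1$. It then follows that
$$|w_j|\le(1-c'y)|w_{j-1}|+C\delta_j .$$
By Young's inequality, $\|w\|_{\ell^2}\le C\|\delta\|_{\ell^2}/y$. Thus $\Psi$ is analytic in the half disc, with $|\Psi|\le C\sum\delta_j^2/y$.

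Move the contour of $\int_{-\tau}^\tau(\tau^2-t^2)\Psi\,dt$ to the upper semicircle, where $|\tau^2-t^2|=2\tau y$. This shows that the integral is $O(\sum\delta_j^2)$. The left side of (5) is nonnegative, and the claim follows. ∎

*The case $\beta>1$.* Let $\mathcal K\times\mathcal J$ be a compact rectangle of values $(k,v)$ on which $|\operatorname{tr}A|<2$. By (b), Lemma 3 applies to heights in $\mathcal J$ shifted by $t$, with
$$W_j=S(k,v_{j+1}+t)^{-1}S(k,v_j+t),\qquad\delta_j=C|k||v_{j+1}-v_j| .$$
Consider the event that all $v_j\in\mathcal J$, all steps are small, and $\sum(v_{j+1}-v_j)^2\le Q$. Let $\mathcal G$ be its intersection with the events $\mathcal E$ for the four quarters of the sample.

Apply Lemma 1 to each quarter, covering the allowed shifts by finitely many windows of Lemma 3. Submultiplicativity of the norm gives
$$\mathbb E[\ln\|M\|;\mathcal G]\le C(1+k^2Q),\qquad k\in\mathcal K. \tag{6}$$
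We may take $Q=Cn^{2-\beta}$, because
$$\mathbb E\sum_j(X_{j+1}-X_j)^2=4nc_n^2\sum_m m^{-\beta}\sin^2(\pi m/n)\le Cn^{2-\beta}.$$

For an interval $\mathcal K'\subset\mathcal K$ away from $\pm E$, Eq. (1) and Jensen's inequality give
$$g_n\ge c|\mathcal K'|\exp\Big(-\frac2{|\mathcal K'|}\int_{\mathcal K'}\ln\|M\|\,dk\Big).$$
If $k^2Q$ is bounded on $\mathcal K'$, then (6) shows that the exponent is bounded in probability. Countably many rectangles cover all samples in cases (ii) and (iii), so it suffices to treat one at a time.

- In case (iii), take a fixed interval $\mathcal K'$. Then $1/g_n$ is bounded in probability.
- In case (ii), take $\mathcal K'=[0,n^{\beta/2-1}]$. Then $g_n\ge cn^{\beta/2-1}$.
- For an arbitrary sample, use instead $A=(1+O(k))e^{\theta J}$, with $\delta_j=C|k|$ and any compact $\mathcal J$. Then (6) holds for small $k$ with $Q=n$. Taking $\mathcal K'=[0,n^{-1/2}]$ gives $g_n\ge cn^{-1/2}$.

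*The case $\beta\le1$.* Work in the auxiliary model, where $a=n^{-\epsilon}$. Use (4) and (5) with $B_j=A(k,v_j)$, $j\ge4$. We have $\omega_j=O(k)$ and
$$w_j=\nu_jw_{j-1}+O(k),\qquad\nu_j=e^{-2i\theta(v_j)},\qquad|\mathbb E\nu_j|=e^{-2D^2a^2}.$$
Define $\gamma_n=0$ and $\gamma_{j-1}=\mathbb E\omega_j+\gamma_j\mathbb E\nu_j$, so that $\gamma_j=O(k/a^2)$. Adding the vanishing sum $\sum(\gamma_jw_j-\gamma_{j-1}w_{j-1})$ to (5) gives
$$\ln|M'_{11}|=\operatorname{Re}\sum_j\big[\omega_j-\mathbb E\omega_j+\gamma_j(\nu_j-\mathbb E\nu_j)\big]w_{j-1}+O(nk^2/a^2).$$
The sum is a martingale with increments $O(k/a^2)$. For $|k|\le n^{-1/2-3\epsilon}$, Azuma's inequality makes $\mathbb P(\|M'\|>4)$ negligible. By Lemma 2 and (1), $g_n\ge cn^{-1/2-3\epsilon}$ with probability tending to one.

This proves all the lower bounds on $g_n$ in Theorem 1.

### D. Upper bounds on the conductance

Following Ref. [14], let $B\in SL_2(\mathbb R)$ act on $L^2(\mathbb R/\pi\mathbb Z)$, with normalized measure, by
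$$(\Pi_Bf)(\varphi)=|Be_\varphi|^{-1}f(B\cdot\varphi).$$
Here $e_\varphi$ is the unit vector at angle $\varphi$, and $B\cdot\varphi$ is the angle of $Be_\varphi$. These operators are unitary and satisfy
$$\Pi_{B_2B_1}=\Pi_{B_1}\Pi_{B_2},\qquad\|B\|^{-1}\le(1,\Pi_B1). \tag{7}$$

Consider two adjacent blocks of the auxiliary model. Let $U$ start at the left end of the first, with $\xi=0$. Integrating over the barriers of block $i=1,2$, put
$$K_i=a\int h_iU^TU\,dx,\qquad\hat K_i=K_i/\sqrt{\det K_i}.$$
Write $s=a\ell$ and $\kappa=|k|\ell$.

**Lemma 4.** *Suppose that $\kappa\le E$ and $\|\hat K_2-\hat K_1\|\ge c_0\kappa$. If $s$ is small enough, the transfer matrix $B$ of the pair satisfies $\|\mathbb E\Pi_B\|\le1-cs^2\kappa^2$, uniformly in the background.*

*Proof.* Start with one block. As in (b), $B^{-1}\partial_\xi B=-JK(\xi)$, and $K(0)$ has both eigenvalues of order $s$. Since $U^TU=1+2k\int U^TZU$ and $\partial_\xi U=O(s)$, we have $K(\xi)=K(0)+O(\kappa s^2)$ for $|\xi|\le1$.

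Put $\Sigma=\hat K(0)^{1/2}$ and write $B(\xi)=B(0)\Sigma^{-1}\mathcal R(\xi)\Sigma$. Then
$$\mathcal R(0)=1,\qquad\mathcal R^{-1}\partial_\xi\mathcal R=-s'J+O(\kappa s^2),\qquad s'\asymp s .$$
So for $|\xi|\le1$, $\mathcal R$ changes lengths by $O(\kappa s^2)$ and turns every angle at a rate of order $s$.

Let $\mathcal P=\mathbb E\Pi_{\mathcal R(\xi)}$. For $\|f\|\le1$ with mean $\bar f$, put
$$d^2=\|f\|^2-\|\mathcal Pf\|^2=\mathbb E\|\Pi_{\mathcal R(\xi)}f-\mathcal Pf\|^2=\tfrac12\mathbb E\|\Pi_{\mathcal R(\xi)}f-\Pi_{\mathcal R(\xi')}f\|^2,$$
where $\xi'$ is an independent copy of $\xi$.

In the last expression keep only $|\xi|\le\frac12$ and $|\xi'|\le1$, and drop the length factors at a cost $O(\kappa s^2)$ in norm. Take the two image angles as integration variables. This gives
$$(d+C\kappa s^2)^2\ge\frac cs\int_{|b|\le cs}\|f(\cdot+b)-f\|^2db\ge c's^2\|f-\bar f\|^2,$$
where the second step follows from the Fourier series of $f$. Moreover, some $|\xi|\le1$ has $\|\Pi_{\mathcal R(\xi)}f-\mathcal Pf\|\le Cd$, and $\Pi_{\mathcal R(\xi)}1=1+O(\kappa s^2)$. Therefore
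$$\|f-\bar f\|+\|\mathcal Pf-\bar f\|\le C(d/s+\kappa s). \tag{8}$$

For the pair, $\|\mathbb E\Pi_B\|=\|\mathcal P_1\Pi_\Gamma\mathcal P_2\|$. Here $\Gamma=\Sigma_2B_1(0)\Sigma_1^{-1}$, and each $\Sigma_i$ is computed from the left end of its own block. Thus
$$\Gamma^T\Gamma=\hat K_1^{-1/2}\hat K_2\hat K_1^{-1/2}.$$
By the hypothesis, the function $\Pi_\Gamma1=|\Gamma e_\varphi|^{-1}$ is at distance at least $c\kappa$ from the constants.

Let $\|f\|=1$ and $\|\mathcal P_1\Pi_\Gamma\mathcal P_2f\|^2=1-d^2$. Apply (8) to $f$ and to $\Pi_\Gamma\mathcal P_2f$. Both $1-|\bar f|$ and $c\kappa|\bar f|$ are then at most $C(d/s+\kappa s)$. For small $s$ this forces $d\ge c's\kappa$. ∎

Call a pair of blocks *good* if every background within $an^{\epsilon/2}$ of its heights satisfies the hypothesis of Lemma 4, for a fixed $c_0$. In the auxiliary model, all $|\xi_i|\le n^{\epsilon/2}$ except with negligible probability. Independence of the blocks, Eq. (7) and Lemma 2 therefore give
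$$\mathbb E\big[\|M'\|^{-1};\ \mathcal E_n,\text{ at least $m$ disjoint good pairs}\big]\le n^Ce^{-cms^2\kappa^2}+\text{negligible}. \tag{9}$$

We first take $\ell=1$. The matrix $\Delta(k,v,v')=(\hat K_2-\hat K_1)/k$ is real analytic, including at $k=0$. For no $k$ does it vanish identically on the diagonal $v=v'$:

- For $k=0$, (d) gives $\Delta=2Z\chi$ at Bragg levels, and this is nonzero for some of them.
- For $k\ne0$, $\Delta(k,v,v)=0$ means $A^TK_1A=K_1$, so $A$ is conjugate to a rotation. This fails at the nonzero heights in (a) if $\sin q_0L\neq0$. It fails at $v=E$ if $q_0L\in\pi\mathbb N$, and at $qD=\pi$ if $q_0=0$.

Next, the empirical law of $(v_j,v_{j+1})$ converges to a law whose support contains a segment of the diagonal. For $\beta>1$ this follows from (2). For $\beta\le1$, both $\operatorname{Var}R^2$ and $n^{-1}\sum_j(\mathbb EX_0X_j)^2$ are at most $c_n^2\to0$. The law of large numbers then gives a Gaussian limit, with correlation $\lim\mathbb EX_0X_1\ge0$.

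By analyticity and compactness of $[-E,E]$, there are consequently $cn$ disjoint good pairs for every $k$. In (9) we obtain
$$ms^2\kappa^2=ck^2n^{1-2H-2\epsilon},$$
so the bound is negligible for $|k|\ge n^{H-1/2+2\epsilon}$. Use $T\le1$ for smaller $|k|$. For the remaining $k$ use $T\le\sqrt T$ and (1), noting that $\rho$ is integrable. This yields
$$g_n\le Cn^{H-1/2+2\epsilon}$$
with probability tending to one. It completes cases (i) and (ii), and shows that $g_n\to0$ for all $\beta<2$.

### E. Bragg resonances

It remains to treat profiles that leave a band. We first exclude resonant tunneling, by the usual averaging over one site.

**Lemma 5.** *Let $\mathcal S$ be the event that some string of consecutive cells in $M'$ has norm at least $e^{n^\epsilon}$. Then $\mathbb E[\|M'\|^{-1};\mathcal E_n\cap\mathcal S]$ is negligible.*

*Proof.* On $\mathcal S$, some $M_j=A(k,v_j)\cdots A(k,v_4)$ has norm at least $e^{n^\epsilon/2}$. The case $j=n$ is trivial. Otherwise write $M'=BA(k,v_{j+1})M_j$, so that
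$$\|M'\|\ge\|M_j\|\,|BA(k,v_{j+1})e|$$
for a unit vector $e$ determined by $M_j$. By (b), the angle of $A(k,v)e$ moves monotonically in $v$ at a rate of order one. Also $\int_0^\pi|Be_\varphi|^{-2}d\varphi=\pi$.

In the auxiliary model with $\ell=1$, the average of $\|M'\|^{-2}$ over $\xi_{j+1}$ is thus at most $Ca^{-1}\|M_j\|^{-2}$. Sum over $j$, then use the Cauchy–Schwarz inequality and Lemma 2. ∎

Suppose $\sigma>\sigma_1$. For every $k$, the interior of $I_\sigma$ then contains a height outside the bands. By (b) and (c), it contains a hyperbolic height for all but finitely many $k$. The profile stays near that height along $cn$ consecutive cells. Their matrices share an expanding cone, so their product has norm at least $e^{c'n}$. Lemma 5 gives $T(k)\to0$, and dominated convergence gives $g_n\to0$.

Assume (C) from now on. For each $k$, (a) provides a height outside the bands between $E+|k|$ and $\bar V$. The height used above can therefore be chosen positive, and (c) leaves no exceptional $k\ne0$. By compactness, the range $|k|\ge k_0$ contributes negligibly in case (v), for any fixed $k_0>0$. In case (iv) the same follows from Sec. III D.

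In both cases $\sigma>\sigma_0$, so $\mathcal V$ crosses a Bragg level $v_*>0$. By (d), $\chi_*=\chi(v_*)\ne0$. We need to know how much of the sample lies near this level.

**Lemma 6.** *Fix $v_*$. Almost surely, if $v_*\in I_\sigma$, then*
$$\liminf_{r\to0}\ r^{-1}\big|\{t:|\mathcal V(t)-v_*|<r\}\big|>0 .$$

*Proof.* First consider $Y$ on a quarter $\Lambda$ of $[0,1)$, and a fixed level $x$. Let $Y_j$ consist of the modes $2^j\le m<2^{j+1}$. Let $Y_{\le j}=\sum_{i\le j}Y_i$, and let $\mathcal F_j$ be the $\sigma$-field generated by these modes. With $\Lambda_j(t)$ the dyadic interval of length $2^{-j}$ containing $t$, put
$$N_j(t)=2^{jH}\sup_{\Lambda_j(t)}\big(|Y_j|+2^{-j}|Y_j'|\big).$$

For fixed $t$ these variables are independent, and $\mathbb Ee^{N_j}\le C$. As $t$ varies, there are at most $2^m$ sequences $(N_0,\dots,N_m)$. Markov's inequality and the Borel–Cantelli lemma give, almost surely, $\sum_{j\le m}N_j(t)\le Cm$ for all $t$ and all large $m$. For each $t$, the sum
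$$\sum_i2^{-\min(H,1-H)|i-j|}N_i(t)$$
is therefore below a fixed constant for infinitely many $j$. If $Y(t)=x$, this sum bounds $2^{jH}|Y_{\le j}-x|$ on $\Lambda_j(t)$.

So if $Y$ attains $x$ in $\Lambda$, the following $\mathcal F_j$-measurable event occurs infinitely often: $|Y_{\le j}-x|\le C2^{-jH}$ throughout some dyadic interval of length $2^{-j}$ in $\Lambda$. On this event choose such an interval. Let $\tau_r$ be $r^{-1}$ times the measure of its subset on which $|Y-x|<r$.

The remainder $Y-Y_{\le j}$ is independent of $\mathcal F_j$ and has variance of order $2^{-2jH}$. At two points $t,t'$ of the interval, the sum and difference of its values are independent. Their variances are at least $c2^{-2jH}$ and $c|t-t'|^{2H}$, respectively. The standard moment computation for Gaussian local times [15] then gives, for small $r$,
$$\mathbb E[\tau_r|\mathcal F_j]\ge c2^{-j(1-H)},\qquad\mathbb E[\tau_r^2|\mathcal F_j]\le C2^{jH}\!\iint\frac{dt\,dt'}{|t-t'|^{H}}\le C2^{-2j(1-H)}.$$
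By the Paley–Zygmund inequality, $\mathbb P(\limsup_{r\to0}\tau_r>0\,|\,\mathcal F_j)\ge c$. Lévy's zero–one law now shows that the upper occupation density on $\Lambda$ is positive at $x$, almost surely on the event that $x$ is attained.

By Fubini's theorem and Lebesgue differentiation, the lower density is almost surely positive at almost every attained level. Apply Lemma 1 to the indicator that $\mathcal V$ attains $v_*$ on $\Lambda$ with zero lower density. The $t$ integral vanishes. Letting $r_0\to\infty$ and $\delta\to0$ finishes the proof. ∎

Put $\ell_*=n^{H/(1+H)}$ and $\ell=\lfloor\ell_*n^{-\epsilon}\rfloor$. Fix small constants $k_0,\kappa_0,c_1$. We treat two ranges of $k$.

*The range $\kappa_0/\ell\le|k|\le k_0$.* For $|v-v_*|\le c_1|k|$, (d) gives
$$A=\pm\big(1+kZ\chi_*+O(c_1|k|+k^2)\big).$$
The matrix $Z\chi_*$ is symmetric with eigenvalues $\pm|\chi_*|$. These cells therefore expand a common cone by a factor $1+c|k|$ each.

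By Hölder continuity and (2), at least $n^{1-o(1)}|k|^{1/H}$ consecutive cells are of this kind. The logarithm of the norm of their product is at least
$$n^{-o(1)}(|k|\ell_*)^{1+1/H}\ge n^\epsilon .$$
By Lemma 5, this range contributes negligibly.

*The range $|k|\le\kappa_0/\ell$.* Suppose a background stays within $2c_1/\ell$ of $v_*$ on two adjacent blocks. Then $\Phi\in\pi\mathbb Z+O(c_1)$ at every cell boundary. Over $\ell$ cells, $z$ therefore advances by $\ell\chi_*+O(c_1\ell+1)$. By (d),
$$\hat K_2-\hat K_1=2kZ\big[\ell\chi_*+O(c_1\ell+1)\big]+O(\kappa^2).$$
This has norm at least $|\chi_*|\kappa$. Since $an^{\epsilon/2}=o(1/\ell)$, every pair with heights within $c_1/\ell$ of $v_*$ is good.

The profile varies by $(\ell/n)^Hn^{o(1)}=o(1/\ell)$ across a pair. Lemma 6 and (2) thus supply $m\ge cn/\ell^2$ disjoint good pairs. Also $n^{-3\epsilon}\le s\le n^{-\epsilon}$, so
$$ms^2\kappa^2\ge ck^2n^{1-6\epsilon}.$$
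By (9), all $|k|\ge n^{-1/2+4\epsilon}$ in this range contribute negligibly.

Hence $g_n\le Cn^{-1/2+4\epsilon}$ in cases (iv) and (v). This completes the proof of Theorem 1. ∎

### F. Energy range and comparison with earlier numerics

Theorem 2 and cases (i)–(iii) hold at every $E>0$, including energies at which the barrier modes are evanescent. The energy enters only through the thresholds. In the notation of Ref. [5], the critical exponent is $\alpha_{cr}=3/2$ for all $\sigma<\sigma_c$, and case (ii) reads $\eta=3/2-\alpha$.

Under (C), we can bound $\sigma_c$ by hand. Let $\psi(k)$ be the value of $|q|D-q_0L$ at $v=\bar V$, and let $d$ be its distance from $\pi(\mathbb Z+\frac12)$. By (a),
$$\sqrt{(v_+-\bar V)(\bar V-v_-)}\le D^{-1}\sqrt{\pi^2/4-d^2}\ \max|dv/dq|,$$
with equality at $k=0$. Since $|dv/dq|=|q|/|E-v|\le1$, restoring units gives
$$\sigma_c\le\frac{\pi\hbar v_F}{2D\bar V}.$$

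Ref. [5] uses $E=50$ meV, $\bar V=200$ meV, $D=50$ nm and $L=30$ nm, with $\hbar v_F=658$ meV nm. For these values, $\psi$ increases from $9.12$ at $k=0$, through $10.32$ at $|k|=0.98E$, to $10.75$ at $|k|=E$. Thus $d>0.67$ for $|k|\le0.98E$. For larger $|k|$ we have $d>0.24$ and $|dv/dq|<0.97$. Together with the value at $k=0$, these give
$$0.06<\sigma_c<0.1 .$$

At these parameters, every $\sigma\ge0.1$ therefore has $\eta=1/2$ for all $0\le\beta<3$. The plateau reported in Ref. [5] at $\sigma=0.1$ cannot persist as $n\to\infty$ when each sample is normalized over its own length. We have not determined whether finite length or a different implementation of the normalization accounts for the numerical data.

## IV. CONCLUSION

A graphene superlattice with power-law correlated barrier heights is metallic exactly when $\beta\ge2$ and $\sigma<\sigma_c$, with $\sigma_c$ given by Eq. (3). The first condition makes the sum of the squared height steps bounded. The second allows the heights to fit inside one band at some angle of incidence. For $1<\beta<2$, samples that avoid the Bragg levels have the continuously varying exponent $1-\beta/2$. Under (C), crossing a Bragg level restores the white-noise exponent $1/2$, unless $\beta\ge2$ and an oblique band contains the whole profile.

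The exponents describe typical samples. We have not determined the decay exponent of $\mathbb Eg_n$, the exponent exactly at a sample's own threshold, or the exponent in cases (iv) and (v) when (C) fails. The phase boundary in Theorem 2 does not depend on these points.
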